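\documentclass[preprint,aps,prd,showpacs]{revtex4-1}
\usepackage{amsmath,bm}
\begin{document}

\title{CHARGINO-NEUTRALINO RATES AND JET FRACTIONS\\
FROM SINGLE-LEPTON EVENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rate of trilepton events from
$W^*\to\tilde W_1\tilde Z_2$ at a hadron collider, and its division into jet
multiplicities, can be obtained by weighting observed $W^*\to l\nu$ events,
even though the longitudinal momentum of the neutrino is unknown. We work at
lowest electroweak order and without squark exchange, but use no parton
distributions, showers or expansion in $\alpha_s$. For winos of mass $M$ and
any jet selection, the cross section lies between $4$ and $6\pi$ times the
$l\nu$ cross section at transverse mass $m_T>2M$. For small recoil it is given
by the weight $4[1+(2M/m_T)^4]$, with an error that we bound. For arbitrary
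recoil, mixing, spin correlations and boost-invariant lepton cuts, we
construct a weight whose only error, in the absence of decay phases, is an
explicit multiple of the violation of the Lam-Tung relation. We prove that
single-lepton data alone cannot remove this remainder.
\end{abstract}
\pacs{14.80.Nb, 12.60.Jv, 13.85.Qk}
\maketitle

If supersymmetry is realized near the weak scale, charginos and neutralinos
may be the only sparticles light enough to be produced at the LHC. Trilepton
searches exclude winos that decay to $W$ and $Z$ bosons and a light neutralino
up to about 650 GeV~\cite{LIM}. For compressed higgsino spectra the limits are
only about 140--200 GeV~\cite{SOFT,CMS}. Each such limit rests on a predicted
rate for events with a specified amount of jet activity.

Following the proposal of the trilepton signal~\cite{AN}, Baer, Kao and
Tata~\cite{BKT} simulated it with cuts and parton showers. They found that
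about 60\% of the events at the Tevatron have no jet, and that the search is
limited only by the rate. Total cross sections have since been computed at
next-to-leading order (NLO)~\cite{NLO} and at approximate NNLO with NNLL
resummation~\cite{FK}. Jet distributions are known at NLO matched to
showers~\cite{BJK}. Jet vetoes have been resummed for sleptons, where their
uncertainty visibly affects the mass limits~\cite{TWZ}, and to partial N$^3$LL
accuracy for gauge bosons~\cite{CENS}. All of these calculations truncate a
series in $\alpha_s$ and need parton distributions. Hadronization and the
underlying event must be modelled separately.

It is well known that processes with a common virtual gauge boson share their
QCD corrections~\cite{RUIZ}. Drell-Yan data have accordingly been proposed as
a normalization for diboson rates and jet vetoes~\cite{NORM}, and
$Z\to\mu\mu$ events are used to correct the simulated recoil of
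sparticles~\cite{SOFT}. For $\tilde W_1\tilde Z_2$ production, however,
neutral-current events have the wrong quark flavours. Charged-current events
have the right ones, and their transverse mass spectrum has now been measured
from 200 GeV to 5 TeV~\cite{ATLASW}. The difficulty is that the mass of the
virtual $W$, which decides whether the sparticles could have been produced, is
not known in any of these events. The aim of this paper is to overcome that
difficulty. We obtain bounds that are exact in QCD, and identities whose
remainders are given explicitly. We are not aware of earlier relations of this
kind. They are collected in Table~\ref{TAB}.

We adopt the following conditions.

({\it i}) The process is $AB\to W^*X$, $W^*\to\tilde W_1\tilde Z_2$, at lowest
electroweak order and with narrow sparticles. Quark masses are neglected at
the $W$ vertex, so the hadronic current is conserved. Squark exchange is
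omitted. This is appropriate for higgsinos, and for winos in the decoupled
squark models used in Ref.~\cite{LIM}.

({\it ii}) The hadronic state $X$ is accepted with an arbitrary probability
$\omega(X)$. This may describe $n_{jet}=0$, $n_{jet}\le1$ or a hard recoil
jet, for any jet algorithm and calorimeter. Every cross section below includes
$\omega$.

({\it iii}) Cuts on the decay products are invariant under boosts along the
beam, rotations about it, and reflections in planes containing it or
perpendicular to it. Cuts on lepton $p_T$, missing $E_T$, transverse masses
and invariant masses are of this type. Rapidity cuts and isolation from
hadrons are not, and we return to them at the end.

({\it iv}) The control sample is $W^*\to l\nu$ for one massless flavour, with
the same $W$ charge and the same $\omega$. We use only the transverse momenta
${\bm l}_T$ and ${\bm\nu}_T$, and write
$m_T^2=2(l_T\nu_T-{\bm l}_T\cdot{\bm\nu}_T)$.

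Let $q$ be the $W^*$ momentum and $S=q^2$. We reach its rest frame by a boost
along the beam to $q_z=0$, followed by a boost along ${\bm q}_T$. The $x$ axis
is along ${\bm q}_T$ and the $z$ axis along the beam~\cite{CS}. Strong
interactions enter the signal and the control sample only through the matrix
\[
\sum_X\omega(X)\,\delta^4(p_A+p_B-q-p_X)\,
\langle X|J^i|AB\rangle\langle X|J^j|AB\rangle^* ,\qquad i,j=x,y,z .
\]
This matrix is positive semidefinite, whether or not perturbation theory or
factorization applies. We denote it by $H(q)$ when normalized to unit trace,
and put $h={\rm Re}\,H$. If ${\bm n}$ is the lepton direction in the rest
frame, contraction with the lepton tensor gives
\begin{equation}
d\sigma_{l\nu}=d\sigma_0(q)\,\frac{d\Omega}{4\pi}\,P({\bm n}),\qquad
P=\tfrac32\,(1-{\bm n}\cdot h{\bm n}+{\bm a}\cdot{\bm n})\ge0 .
\label{P}
\end{equation}
Here $d\sigma_0$ is the angle-integrated $l\nu$ cross section, and ${\bm a}$
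is proportional to the vector dual to ${\rm Im}\,H$. In terms of the usual
angular coefficients,
\begin{equation}
h_{zz}=\tfrac12A_0,\qquad h_{yy}=\tfrac12-\tfrac14(A_0-A_2).
\label{A}
\end{equation}
For any weight $K({\bm l}_T,{\bm\nu}_T)$ we write
$\langle K\rangle=\int PK\,d\Omega/4\pi$, so that
$\int K\,d\sigma_{l\nu}=\int\langle K\rangle\,d\sigma_0$. Boosting back to the
laboratory gives
\begin{equation}
{\bm\Delta}\equiv{\bm l}_T-{\bm\nu}_T
=\big(\sqrt{S+q_T^2}\;n_x,\ \sqrt S\,n_y\big).
\label{DELTA}
\end{equation}

Let $g_L$ and $g_R$ be the chiral $W\tilde W_1\tilde Z_2$ couplings,
normalized so that leptons have $g_L=g/\sqrt2$. Define
\[
C_{V,A}=\frac{|g_L\pm g_R|^2}{g^2},\quad
m=m_{\tilde W_1}+m_{\tilde Z_2},\quad
\delta=m_{\tilde W_1}-m_{\tilde Z_2},\quad
\beta=\sqrt{1-\frac{m^2}{S}} .
\]
Pure winos have $(C_V,C_A)=(4,0)$, and pure higgsinos have $(1,0)$ for each
neutralino. The standard two-body width of a spin-one state gives the
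production cross section $\sigma=\int R\,d\sigma_0$, where $R=0$ for $S\le m^2$
and otherwise
\begin{equation}
R=C_V\Big(1-\frac{\delta^2}{S}\Big)^{3/2}\rho(\beta)
+C_A\Big(1-\frac{\delta^2}{S}\Big)^{1/2}\Big(1+\frac{\delta^2}{2S}\Big)\beta^3,
\qquad \rho(\beta)=\frac{\beta(3-\beta^2)}{2}.
\label{R}
\end{equation}
Since $(1-x)^{1/2}(1+x/2)$ decreases on $[0,1]$, $R$ increases with $S$.

Our first result needs only a count of events. If $N$ is the $l\nu$ cross
section with $m_T>m$, then for every hadronic selection
\begin{equation}
C_V\Big(1-\frac{\delta^2}{m^2}\Big)^{3/2}N\ \le\ \sigma\ \le\
\frac{3\pi}{2}\,(C_V+C_A)\,N .
\label{COUNT}
\end{equation}
For degenerate winos this reads $4N\le\sigma\le6\pi N$.

To prove it, note that $m_T^2+q_T^2=(l_T+\nu_T)^2$, with
$2l_T=|{\bm q}_T+{\bm\Delta}|$ and $2\nu_T=|{\bm q}_T-{\bm\Delta}|$. The curve
$m_T=m$ is therefore an ellipse in the ${\bm\Delta}$ plane, with semi-axes
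$\sqrt{m^2+q_T^2}$ and $m$. Using Eq.~(\ref{DELTA}) and ${\bm n}^2=1$,
\begin{equation}
m_T>m\iff n_z^2<(S-m^2)\Big[\frac{n_x^2}{m^2+q_T^2}+\frac{n_y^2}{m^2}\Big].
\label{ELL}
\end{equation}
This region is empty for $S\le m^2$. For $S>m^2$, the bracket is at most
$(1-n_z^2)/m^2$. It is at least $(1-n_z^2)/(m^2+q_T^2)$, and also at least
$n_y^2/m^2$. With $\gamma^2=1+q_T^2/S$ and $\sin\alpha=\beta$, it follows that
\begin{equation}
\{|n_z|<\beta/\gamma\}\cup\{|n_z|<|n_y|\tan\alpha\}
\ \subset\ \{m_T>m\}\ \subset\ \{|n_z|<\beta\}.
\label{INC}
\end{equation}
By Eq.~(\ref{P}), $c=|n_z|$ has the density
$\frac34[1+c^2+h_{zz}(1-3c^2)]$ on $[0,1]$. The probability that $c<x$ is
\begin{equation}
F(x)=\tfrac34(1+h_{zz})x+\tfrac14(1-3h_{zz})x^3
=\rho(x)-\tfrac34(1-h_{zz})\,x(1-x^2)\le\rho(x).
\label{F}
\end{equation}
Thus the largest possible probability for $m_T>m$ is precisely the threshold
factor of a vector-coupled fermion pair.

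For the other direction we use the wedge $|n_z|<|n_y|\tan\alpha$. The
integrals of $n_x^2$, $n_y^2$ and $n_z^2$ over it, with measure $d\Omega/4\pi$,
are $2/(3\pi)$ times $\alpha$, $\alpha+\sin\alpha\cos\alpha$ and
$\alpha-\sin\alpha\cos\alpha$. The mixed and linear terms of $P$ integrate to
zero. The probability of the wedge is therefore
\[
\frac{2\alpha-(h_{yy}-h_{zz})\sin\alpha\cos\alpha}{\pi}
\ \ge\ \frac{\alpha}{\pi}\ \ge\ \frac{\beta}{\pi}\ \ge\
\frac{2\rho(\beta)}{3\pi}.
\]
Hence $2\rho/(3\pi)\le\langle\theta(m_T-m)\rangle\le\rho$ at every $q$. Since
$\beta^3\le\rho$, Eq.~(\ref{R}) gives
$C_V(1-\delta^2/m^2)^{3/2}\rho\le R\le(C_V+C_A)\rho$. Integration over
$d\sigma_0$ proves Eq.~(\ref{COUNT}). For $\delta=C_A=0$, neither constant can
be improved using positivity alone. The lower one is attained at $q_T=0$ with
$h_{zz}=1$. The upper one is approached for $h_{yy}=1$, as $q_T/m\to\infty$
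and then $\beta\to0$.

Jet-free events typically have small recoil, and for them we can be much more
precise. Take $\delta=0$ and define
\begin{equation}
K_0=\theta(m_T-m)\Big[C_V\Big(1+\frac{m^4}{m_T^4}\Big)
+C_A\Big(1-\frac{m^4}{m_T^4}\Big)\Big].
\label{K0}
\end{equation}
Our second result is that, with $d\sigma=R\,d\sigma_0$,
\begin{equation}
\Big|\,\sigma-\int K_0\,d\sigma_{l\nu}\Big|\ \le\
\int d\sigma\,\Big(\frac{A_0}{2}+\frac{3q_T^2}{S}\Big).
\label{QUIET}
\end{equation}
A mass splitting at fixed $m$ lowers $\sigma$ by at most the fraction
$3\delta^2/(2m^2)$.

We first evaluate $\langle K_0\rangle$ with $q_T$ set to zero in
Eq.~(\ref{DELTA}), keeping $H$ fixed. Then $m_T^2=S(1-c^2)$. Since
$(1+c^2)/(1-c^2)^2$ is the derivative of $c/(1-c^2)$,
\[
\frac34\int_0^\beta dc\,(1+c^2)\Big[1\pm\frac{(1-\beta^2)^2}{(1-c^2)^2}\Big]
=\frac34\Big[\beta+\frac{\beta^3}{3}\pm\beta(1-\beta^2)\Big].
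\]
This is $\rho$ for the upper sign and $\beta^3$ for the lower sign, which
reproduces $R$. The rest of the density of $c$ contributes at most $h_{zz}R$
in magnitude, because $K_0\ge0$ and $|1-3c^2|\le1+c^2$.

To restore the recoil, write
\[
\theta(m_T-m)\Big(1-\frac{m^4}{m_T^4}\Big)
=\int_m^\infty\frac{4m^4\,dm'}{m'^5}\,\theta(m_T-m').
\]
The measure on the right has unit mass. The vector weight is
$2\theta(m_T-m)$ minus the same integral. Now Eq.~(\ref{F}) gives
$F(x/\gamma)\ge F(x)/\gamma^3$. By Eq.~(\ref{INC}), applied with threshold
$m'$, the recoil lowers the probability of $m_T>m'$ by a fraction between $0$
and $1-\gamma^{-3}\le3q_T^2/(2S)$. At zero recoil each of these probabilities
is at most $\rho(\beta)$, and the average of the axial weight is at most
$2\beta^3$. The vector and axial averages thus change by at most
$3\rho\,q_T^2/S$ and $3\beta^3q_T^2/S$. This proves Eq.~(\ref{QUIET}).

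We next allow arbitrary recoil and masses, and impose cuts of type
({\it iii}) on the trileptons. The accepted cross section is
$\sigma_{3l}=\int{\rm tr}(TH)\,d\sigma_0$. The Hermitian matrix $T$ is the
$W^*$ decay amplitude times its conjugate, integrated over the accepted phase
space. It contains the branching fractions and all spin correlations, but no
hadronic production dynamics. By ({\it iii}) it depends only on $S$ and $q_T$.
It is also invariant under a rotation by $\pi$ about the $x$ axis, so
$T_{xy}=T_{xz}=0$. Using ${\rm tr}\,h=1$, we may write
\begin{equation}
{\rm tr}(TH)=r_0+r_xh_{xx}+r_yh_{yy}+r_aa_x+r_{yz}h_{yz}.
\label{T}
\end{equation}
The coefficients vanish for $S\le m^2$. We assume that they are absolutely
continuous in $S$, with variation bounded uniformly in $q_T$ over the
kinematic range. This makes the weights below integrable.

If CP is conserved and absorptive phases are neglected, then $r_{yz}=0$.
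Indeed, time reversal followed by a rotation by $\pi$ about $y$ reverses only
the $y$ components of the momenta, and so preserves the cuts. It sends
$T_{yz}$ to $-T_{yz}^*$, whereas $r_{yz}=2\,{\rm Re}\,T_{yz}$.

For a transverse unit vector ${\bm e}$ at angle $\psi$ to ${\bm q}_T$, define
the observables
\[
D={\bm e}\cdot{\bm\Delta},\qquad
s=-4({\bm e}\cdot{\bm l}_T)({\bm e}\cdot{\bm\nu}_T)
=D^2-({\bm e}\cdot{\bm q}_T)^2 .
\]
For functions $f$ and $k$ that vanish below $m^2$, with $f'$ and $k$
absolutely continuous, let
\begin{equation}
E_\psi[f]=f(s)+4D^2f'(s)+\tfrac43D^4f''(s),\qquad
O_\psi[k]=2Dk(s)+\tfrac43D^3k'(s).
\label{EO}
\end{equation}
At each measured value of $q_T$, put $k=r_a/\sqrt{S+q_T^2}$ and
\begin{equation}
f_1(S)=-\int_{m^2}^S\frac{r_x\,dS'}{S'+q_T^2},\qquad
f_2(S)=\frac{2}{S^2}\int_{m^2}^S dS'\,S'\big(r_0+r_x+\tfrac12r_y-f_1\big).
\label{F12}
\end{equation}
Our main result is that the weight $K=E_0[f_1]+E_{\pi/2}[f_2]+O_0[k]$
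satisfies the exact identity
\begin{equation}
\sigma_{3l}=\int K\,d\sigma_{l\nu}
-\frac14\int d\sigma_0\,(r_y+Sf_2')\,(A_0-A_2)
+\int d\sigma_0\,r_{yz}h_{yz}.
\label{MAIN}
\end{equation}
The Lam-Tung relation states that $A_0=A_2$ through first order in
$\alpha_s$~\cite{LT}, and $h_{yz}$ vanishes to the same order~\cite{TODD}. All
other strong interaction effects, at any order and beyond perturbation theory,
are contained in the measurable first term.

The proof rests on two angular averages. Let
${\bm w}=(\sqrt{S+q_T^2}\cos\psi,\ \sqrt S\sin\psi,\ 0)$ and $w=|{\bm w}|$. We
claim that
\begin{equation}
\langle E_\psi[f]\rangle=f(S)+(w^2-{\bm w}\cdot h{\bm w})f'(S),\qquad
\langle O_\psi[k]\rangle=k(S)\,{\bm w}\cdot{\bm a}.
\label{AVG}
\end{equation}
By Eq.~(\ref{DELTA}), $D=wt$ with $t=\hat{\bm w}\cdot{\bm n}$. Moreover
$w^2=S+({\bm e}\cdot{\bm q}_T)^2$, so that $s=S$ at $t=1$. Averaging $P$ about
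$\hat{\bm w}$ gives
\[
\tfrac32(1-t^2)+\tfrac34(1-\hat{\bm w}\cdot h\hat{\bm w})(3t^2-1)
+\tfrac32\,t\;\hat{\bm w}\cdot{\bm a}.
\]
As a function of $D$, $E_\psi$ is even and equals $dU/dD$, where
\[
U=Df(s)+\tfrac23D^3f'(s)=\frac{1}{3D}\frac{d}{dD}\big[D^3f(s)\big].
\]
Direct integration and integration by parts then give
\[
\int_0^1E_\psi\,dt=f(S)+\tfrac23w^2f'(S),\qquad
\int_0^1(1-t^2)E_\psi\,dt=\frac{2}{w^3}\int_0^wDU\,dD=\tfrac23f(S).
\]
Hence $\int_0^1(3t^2-1)E_\psi\,dt=\frac43w^2f'(S)$, and the first claim
follows. Similarly, $O_\psi$ is odd and $DO_\psi=\frac23\,d[D^3k(s)]/dD$. Thus
$\int_0^1tO_\psi\,dt=\frac23wk(S)$, which gives the second claim.

Equations (\ref{F12}) and (\ref{AVG}) now yield
\begin{align*}
\langle E_0[f_1]\rangle&=f_1-r_x+r_xh_{xx},\qquad\qquad
\langle O_0[k]\rangle=r_aa_x,\\
\langle E_{\pi/2}[f_2]\rangle&=r_0+r_x+\tfrac12r_y-f_1
-Sf_2'\,\big(h_{yy}-\tfrac12\big).
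\end{align*}
Subtracting their sum from Eq.~(\ref{T}) leaves
$(r_y+Sf_2')(h_{yy}-\frac12)+r_{yz}h_{yz}$. With Eq.~(\ref{A}), this proves
Eq.~(\ref{MAIN}). The construction draws on two known ideas. Projections
perpendicular to the recoil were introduced for mass measurements in
Ref.~\cite{PERP}, and Ref.~\cite{FACC} noted that the Lam-Tung relation fixes
the lepton distribution with respect to that direction.

Without lepton cuts the remainder has a simple bound. In this case $r_0=R$ and
the other coefficients vanish. Then $Sf_2'=2(R-f_2)$, and $0\le f_2\le R$
because $R$ increases. For any masses, mixing and jet selection, therefore,
\begin{equation}
\Big|\,\sigma-\int K\,d\sigma_{l\nu}\Big|\ \le\ \frac12\int d\sigma\,|A_0-A_2| .
\label{TOT}
\end{equation}

The functions $f_i''$ and $k'$ typically behave as $(s-m^2)^{-1/2}$ at
threshold, which would give $K$ an infinite variance. This is easily cured. By
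Eq.~(\ref{AVG}), $\langle E_\psi\rangle$ is a combination of $1$, $\cos2\psi$
and $\sin2\psi$, while $\langle O_\psi\rangle$ is a combination of $\cos\psi$
and $\sin\psi$. So Eq.~(\ref{MAIN}) is unchanged by the replacements
\[
E_{0,\,\pi/2}\to\int_0^\pi\frac{d\psi}{\pi}(1\pm2\cos2\psi)E_\psi,\qquad
O_0\to\int_0^\pi\frac{d\psi}{\pi}\,2\cos\psi\;O_\psi .
\]
In a given event, $s=m_T^2-4l_T\nu_T\sin^2(\psi-\psi_0)$ for some $\psi_0$. For
$m_T>m$, substitute
$2\sqrt{l_T\nu_T}\sin(\psi-\psi_0)=\sqrt{m_T^2-m^2}\,\sin\chi$. Using
$m_T^2\le4l_T\nu_T$, we find
\[
\int_{s>m^2}\frac{d\psi}{\sqrt{s-m^2}}
=\int_{-\pi/2}^{\pi/2}\frac{d\chi}{\sqrt{4l_T\nu_T-(m_T^2-m^2)\sin^2\chi}}
\le\frac{\pi}{m}.
\]
The threshold singularity thus makes a bounded contribution to the averaged
weight.

An exclusion needs only a lower bound on the accepted rate, and one can be
given with no information on $A_0-A_2$. Take $C_A=0$ and equal masses $M=m/2$.
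Let $\epsilon(p_1,p_2)\ge0$ be the probability that sparticles with these
momenta give an accepted event. If this depends on their spins, use a lower
bound valid for all spin states. We require $\epsilon$ to be even under
$y\to-y$. In each control event with $|l_y|>M$, define
\[
\hat l=\big(l_0,\ l_x,\ {\rm sgn}(l_y)\sqrt{l_y^2-M^2},\ l_z\big),
\]
and likewise $\hat\nu$. These momenta have mass $M$, and they sum to $q$
because $\nu_y=-l_y$. Then
\begin{equation}
\sigma_{3l}\ \ge\ C_V\int_{|l_y|>M}d\sigma_{l\nu}\,
\frac{|l_y|}{\sqrt{l_y^2-M^2}}\;
\frac{\epsilon(\hat l,\hat\nu)+\epsilon(\hat\nu,\hat l)}{2}.
\label{MAP}
\end{equation}
The right side is measurable whenever $\epsilon$ depends only on the
transverse momenta. This covers cuts on lepton $p_T$, on missing $E_T$ and on
the dilepton mass from the $\tilde Z_2$.

To see this, let ${\bm v}$ be the chargino velocity in the $W^*$ frame, so that
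$|{\bm v}|=\beta$. The spin-summed tensor of a vector current is
$2S(\delta^{ij}-v^iv^j)$, whence
\[
d\sigma=C_V\,d\sigma_0\,\frac{\beta\,d\Omega_v}{4\pi}\,
\tfrac32(1-{\bm v}\cdot h{\bm v}).
\]
This is even in ${\bm v}$, so $\epsilon$ may be symmetrized in its arguments.
The boosts to the rest frame do not act on $y$. Our map is therefore
$v_x=n_x$, $v_z=n_z$, $v_y^2=n_y^2-m^2/S$, and it covers the sphere
$|{\bm v}|=\beta$ once. On each hemisphere $\beta\,d\Omega_v=dv_xdv_z/|v_y|$
and $d\Omega_n=dn_xdn_z/|n_y|$. Their ratio is the weight in Eq.~(\ref{MAP}).
The terms in $h_{xy}$ and $h_{yz}$ integrate to zero by the reflection
symmetry, and ${\bm a}\cdot{\bm n}$ does so by the symmetrization. Apart from
these terms,
\[
1-{\bm v}\cdot h{\bm v}=1-{\bm n}\cdot h{\bm n}+\frac{m^2}{S}\,h_{yy}.
\]
Since $h_{yy}\ge0$, Eq.~(\ref{MAP}) follows. For spin-independent efficiencies
it is an equality when $h_{yy}=0$.

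One may ask whether a better weight, perhaps using the lepton rapidity as
well, could give $\sigma$ with no remainder for every positive $H$. It cannot.
The measure $d^4q\,d\Omega$ is a constant multiple of
$d^2l_T\,d\eta_l\,d^2\nu_T\,d\eta_\nu$, and the neutrino rapidity $\eta_\nu$ is
not observed. Let $G(q)\ge0$ be smooth and nonzero, with compact support above
threshold, and let $u=l_zq_0-q_zl_0$ in the laboratory. Add to the density
$P\,d\sigma_0/d^4q$ the term
\[
\frac{\partial(Gu)}{\partial\eta_\nu}
=u\Big(\nu_z\frac{\partial G}{\partial q_0}
+\nu_0\frac{\partial G}{\partial q_z}\Big)+G\,(l_z\nu_z-l_0\nu_0).
\]
Being a total derivative, it changes no distribution of
$({\bm l}_T,\eta_l,{\bm\nu}_T)$. At fixed $q$ it is a polynomial of degree at
most two in ${\bm n}$. By Eq.~(\ref{P}), every such polynomial on the sphere
comes from a Hermitian matrix. If the unnormalized hadronic matrix is
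continuous and positive definite on the support of $G$, it remains so for
small $G$. But $\partial S/\partial\eta_\nu=-2u$, so integration by parts shows
that $\sigma$ changes by
\[
2\int d^4q\,\frac{d\Omega}{4\pi}\;G\,u^2R'(S)>0 .
\]
Two admissible hadronic matrices thus give the same single-lepton
distributions and different signal rates. Some dynamical input is unavoidable,
and Eq.~(\ref{TOT}) shows that the Lam-Tung relation suffices.

Several consequences deserve comment.
\begin{itemize}
\item
The jet-free fraction of Ref.~\cite{BKT} becomes a ratio of two weighted
counts of $l\nu$ events, with and without the jet veto, up to the remainder in
Eq.~(\ref{MAIN}). The underlying event and the jet response are the true ones.
The same holds for the one-jet sample and for the hard recoil used in higgsino
searches.

\item
The recoil term in Eq.~(\ref{QUIET}) is below 1.3\% for $q_T<15$ GeV and
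$M=115$ GeV, the heavier case of Ref.~\cite{BKT}. It is below 0.3\% for
$q_T<30$ GeV and $M=500$ GeV. In perturbation theory $A_0$ is also of order
$q_T^2/S$. At large recoil, $A_0-A_2$ is measured to be of order 0.1 for $Z$
bosons~\cite{ANG}. If it is similar here, Eq.~(\ref{TOT}) bounds the error by
roughly 5\% before any correction is made for it.

\item
If $N\propto m^{-p}$, Eq.~(\ref{K0}) gives $\sigma/(C_VN)=1+p/(p+4)$ for vector
couplings at Born level. As a check, take $p=4$. In units of
$\sigma_0(S>m^2)$, direct integration gives
$N=\frac34\int_0^1(1+c^2)(1-c^2)^2dc=\frac{16}{35}$ and
$\sigma/C_V=\int_0^14\beta(1-\beta^2)\rho\,d\beta=\frac{24}{35}$. The ratio is
$3/2$, as it should be.

\item
The control sample is larger than the signal. For winos decaying through $W$
and $Z$, the branching fraction to three direct electrons or muons is 1.44\%.
By Eq.~(\ref{COUNT}), at least seven $e\nu$ or $\mu\nu$ events with $m_T>2M$ are
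produced per trilepton event, in every jet bin.
\end{itemize}

Some effects lie outside these relations. Backgrounds to the control sample,
mainly top quarks, must be subtracted, and its momentum resolution must be
unfolded. Electroweak corrections must be computed for both processes. For the
control sample they range from about $-3\%$ at low $m_T$ to $-10\%$ at
1 TeV~\cite{ATLASW}. Lepton rapidity cuts and isolation still require
acceptance factors from a simulation. The lower bounds in Eqs.~(\ref{COUNT})
and (\ref{MAP}) have positive weights, however, and remain valid under any
cuts on the control sample. The fiducial spectrum of Ref.~\cite{ATLASW}, whose
precision reaches 3\%, can therefore be used in the first of them without an
acceptance correction. Finally, winos with light squarks are not covered. In
that case interference can lower the rate substantially~\cite{BKT}. We have not
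analysed any data, and we claim no new mass limit.

In summary, we have expressed chargino-neutralino rates, for any jet
selection, in terms of the transverse momenta observed in single-lepton events.
The bounds (\ref{COUNT}) and (\ref{MAP}) use only the positivity of the
hadronic matrix, and so are exact in QCD. The weight (\ref{K0}) gives the rate
at small recoil with a bounded error. The identity (\ref{MAIN}) includes lepton
cuts and spin correlations at any recoil. In the absence of decay phases, it
reduces all the QCD input to the single coefficient $A_0-A_2$. A measurement of
the high-mass $l\nu$ spectrum in bins of jet multiplicity would thus determine
jet fractions for which trilepton searches now rely on simulation.

\begin{table}[h]
\caption{Weights for $l\nu$ events and what they determine. Every entry holds
for an arbitrary hadronic selection.}
\label{TAB}
\begin{ruledtabular}
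\begin{tabular}{llll}
Weight & Sparticles & Result & Remainder\\
\hline
$\theta(m_T-m)$ & any & two-sided bound on $\sigma$, Eq.~(\ref{COUNT}) & none\\
$K_0$ & $\delta=0$ & $\sigma$, Eq.~(\ref{QUIET}) & $A_0$, $q_T^2/S$\\
$K$ & any & $\sigma_{3l}$ after cuts, Eq.~(\ref{MAIN}) &
$A_0-A_2$ ($h_{yz}$ with phases)\\
Eq.~(\ref{MAP}) & $\delta=C_A=0$ & lower bound on $\sigma_{3l}$ after cuts & none
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
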